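\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Hasse principle violations on Shimura curves]
{Hasse Principle Violations on Shimura Curves via One Ramified Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark proved that, with finitely many exceptions, each of the Shimura curves
$X^D_0(N)$ and $X^D_1(N)$ of squarefree level violates the Hasse principle over
some number field. We give a short proof, with the same degrees and an explicit
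constant, which needs neither gonality bounds nor integral models. The key fact
is that a curve over $\Q$ of genus $g$ with no real points has no points over a
field of degree less than $g$ which is totally ramified at a suitable prime.
The local points are CM points.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D>1$, let
$\OO$ be a maximal order in $B$, and let $N\geq 1$ be squarefree and prime to
$D$. A \emph{QM surface} is an abelian surface $A$ with a ring embedding
$\iota:\OO\to\End A$. The Shimura curve $X^D_0(N)_{/\Q}$ is the coarse moduli
space of QM surfaces with an $\OO$-stable subgroup isomorphic to $(\Z/N\Z)^2$.
For $X^D_1(N)_{/\Q}$ the level structure is a point of order $N$ in $eA[N]$,
where $e$ is a fixed rank one idempotent of $\OO/N\OO\cong M_2(\Z/N\Z)$. Put
$X^D=X^D_0(1)$, and write $\delta=\max(1,\varphi(N)/2)$ for the degree of
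$X^D_1(N)\to X^D_0(N)$.

All of these curves map to $X^D$, so by a theorem of Shimura \cite{Sh75} none of
them has a real point. A curve \emph{violates the Hasse principle} over a number
field $K$ if it has a point over each completion of $K$ and none over $K$. We
give a new proof of the three main theorems of Clark \cite{Clark}.

\begin{thm}\label{MT1}
For every $D>546$, the curve $X^D$ violates the Hasse principle over infinitely
many quadratic fields.
\end{thm}

\begin{thm}\label{MT2}
Whenever $DN>546$, the curve $X^D_0(N)$ violates the Hasse principle over
infinitely many number fields $K$, and $X^D_1(N)$ does so over infinitely many
number fields $L$.
\end{thm}

\begin{thm}\label{MT3}
a) In Theorem \ref{MT2} one can take $[K:\Q]=4$ and $[L:\Q]=4\delta$. \\
b) If $X^{D_i}_1(N_i)$ violates the Hasse principle over $L_i$ for
$i=1,2,\ldots$ and $N_i\to\infty$, then $[L_i:\Q]\to\infty$, however the $D_i$
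and $L_i$ are chosen.
\end{thm}

In \cite{Clark} the constant in Theorem \ref{MT2} is left unspecified. The
theorems are offered there as evidence for the conjecture that a curve of
positive genus over a number field, having no rational points, violates the
Hasse principle over some finite extension.

Clark's method is to show that there are only finitely many points of the
relevant degree. For this he combines consequences of Faltings' theorem due to
Frey \cite{Frey} and Harris--Silverman \cite{HS} with Abramovich's gonality bound
\cite{Abr} and Rotger's list of the curves $X^D$ with infinitely many quadratic
points \cite{Rotger}. His local points come from integral models, with separate
arguments for good, Cerednik--Drinfeld and Deligne--Rapoport reduction. The later
proof of Theorem \ref{MT1} by Clark and Stankewicz \cite{CS} also rests on
\cite{HS} and \cite{Rotger}, and needs a finer local analysis.

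Finiteness is more than the problem requires. The $n$ conjugates of a point over
a field of degree $n$ all coincide modulo a totally ramified prime. So it is
enough to know that the Zariski closure of the tuples of conjugates does not
contain the diagonal of $C^n$, and this follows from Faltings' theorem as soon as
$n$ is less than the \emph{genus}. The absence of real points then supplies the
prime. On the local side, one computation in a Hilbert class field handles all
primes at once. Thus we keep Faltings' theorem, add the classical theorems of
Chebotarev and of Shimura on CM points, and use none of the other inputs listed
above. In \S 5 we show that for $N>1$ Faltings' theorem can be dropped as well.

Remark and acknowledgment: Several of the ideas have precedents. Reducing a sum of
conjugates at a totally ramified prime appears in Siksek \cite{Siksek} and, for
curves whose Jacobian has rank zero, in Viray--Vogt \cite{VV}, which is the
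closest work to our Lemma \ref{Key}. Primes whose Frobenius fixes no branch point
of a given covering are used by Khawaja--Siksek \cite{KS} and Mocanu--Turcas
\cite{MT}. Barcau and Turcas \cite{BT} prove that any curve of genus at least two
gains no points in $100\%$ of quadratic extensions. They too apply Faltings'
theorem under the hypothesis $2<g$, and follow it with a sieve and character sum
estimates which we do not need. CM points are a familiar source of local points;
see e.g.\ \cite{Stank}. The use of a base divisor and the approximation step in
\S 2 are as in \cite{Clark}. Theorem \ref{MT3}b) is deduced there from \cite{CX};
we include the standard good reduction argument for it.

\section{A criterion for violating the Hasse principle}

Curves are smooth, projective and geometrically integral.

\begin{thm}\label{Criterion}
Let $C_{/\Q}$ be a curve of genus $g$, and let $n$ be a positive integer such
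that: \\
a) $C(\R)=\emptyset$. \\
b) $n<g$. \\
c) For each place $v$ of $\Q$, there is an effective divisor of degree $n$ on
$C_{/\Q_v}$. \\
Then $C$ violates the Hasse principle over infinitely many number fields of
degree $n$.
\end{thm}

We use Faltings' theorem \cite{Faltings} in the following form: if $W$ is a
closed subvariety of an abelian variety over $\Q$, then $W(\Q)$ is covered by
finitely many translates of abelian subvarieties, each translate lying in $W$.

\begin{lemma}\label{Key}
Assume a) and b). There are infinitely many primes $p$ such that
$C(L)=\emptyset$ for every number field $L$ of degree $n$ which is totally
ramified at $p$.
\end{lemma}

Proof: Let $T\subset C^n(\Qbar)$ be the set of tuples $(x_1,\ldots,x_n)$ for which
the divisor $x_1+\dots+x_n$ is defined over $\Q$. Since $T$ is Galois stable, its
Zariski closure $Y$ is defined over $\Q$, and so is the closed set
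\[ Z=\{x\in C(\Qbar) : (x,\ldots,x)\in Y\}. \]

\emph{Step 1: $Z$ is finite.} We may assume $T\neq\emptyset$, so that $C$ has a
$\Q$-rational divisor $E$ of degree $n$. Let $J$ be the Jacobian of $C$, and let
$W$ be the image of
\[ s:C^n\to J,\qquad (x_1,\ldots,x_n)\mapsto [x_1+\dots+x_n-E]. \]
Then $s(T)\subset W(\Q)$ and $\dim W\leq n<g$. By Faltings' theorem $s(T)$, and
hence $s(Y)$, lies in a finite union of translates of abelian subvarieties
$A_i\neq J$. If $Z$ were infinite, $Y$ would contain the diagonal, and the image
of the diagonal, being irreducible, would lie in one of these translates. The
corresponding $A_i$ would contain $n[x-y]$ for all $x,y\in C(\Qbar)$. This is
impossible, because these classes generate $nJ(\Qbar)=J(\Qbar)$.

\emph{Step 2: choice of $p$.} Embed $C$ in $\PP^r$ over $\Q$, and choose finitely
many multihomogeneous polynomials $F_j$ with integer coefficients which cut out
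$Y$ in $(\PP^r)^n$. The forms $G_j(x)=F_j(x,\ldots,x)$ cut out the finite set $Z$
in $\PP^r$. So for all but finitely many $p$, reduction modulo a prime
$\mathfrak P\mid p$ of $\Qbar$ identifies $Z$ with the set of common zeros of the
$G_j$ in $\PP^r(\overline{\F}_p)$, compatibly with Frobenius. By a), complex
conjugation fixes no point of $Z$. By Chebotarev's theorem, for infinitely many
$p$ the Frobenius fixes no point of $Z$ either. For these $p$, apart from finitely
many, the $G_j$ have no common zero in $\PP^r(\F_p)$.

\emph{Step 3.} Take such a $p$, let $L$ have degree $n$ with
$p\OO_L=\mathfrak p^n$, and suppose $x\in C(L)$. Scale the coordinates of $x$ to
be $\mathfrak p$-integral, with one of them a unit. The residue field of
$\mathfrak p$ is $\F_p$, so $x\equiv a \pmod{\mathfrak p}$ for some $a\in\Z^{r+1}$
which is nonzero modulo $p$. Let $x_1,\ldots,x_n$ be the images of $x$ under the
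$n$ embeddings $L\to\Qbar$. Every embedding pulls $\mathfrak P$ back to
$\mathfrak p$, so $x_i\equiv a\pmod{\mathfrak P}$ for all $i$. Since
$(x_1,\ldots,x_n)\in T$,
\[ G_j(a)\equiv F_j(x_1,\ldots,x_n)=0 \pmod{\mathfrak P} \]
for all $j$, contradicting Step 2. \qed

Proof of Theorem \ref{Criterion}: By the Weil bound and Hensel's Lemma,
$C(\Q_v)\neq\emptyset$ for all $v$ outside a finite set $S$. For $v\in S$, write
the divisor in c) as a sum $P_1+\dots+P_k$ of closed points, repetitions allowed.
The \'etale algebra $R_v=\prod_i\Q_v(P_i)$ is isomorphic to $\Q_v[t]/(f_v)$ for
some monic separable $f_v$ of degree $n$. Choose $p\notin S$ as in Lemma
\ref{Key}. By weak approximation and Krasner's Lemma there is a monic $f\in\Q[t]$
of degree $n$ which is Eisenstein at $p$, and so close to $f_v$ for each $v\in S$
that $\Q_v[t]/(f)\cong R_v$.

The field $L=\Q[t]/(f)$ is totally ramified at $p$, so $C(L)=\emptyset$. Its
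completions above $v\in S$ are the fields $\Q_v(P_i)$, so $C$ has a point over
every completion of $L$. A given field ramifies at only finitely many primes, so
infinitely many $L$ arise as $p$ varies. \qed

\section{Local points on Shimura curves}

\begin{thm}\label{Local}
For each place $v$ of $\Q$, the curve $X^D_0(N)_{/\Q_v}$ has a closed point of
degree dividing $4$. Unless $v$ is a prime factor of $N$, it has one of degree
dividing $2$.
\end{thm}

We need the basic fact about CM points (\cite[Main Theorem I]{Sh67}; see also
\cite[\S 5]{GR2}). Let $F$ be an imaginary quadratic field in which no prime
factor of $D$ splits. Then there is a QM surface $(A,\iota)_{/\Qbar}$ whose ring of
$\OO$-linear endomorphisms is $\OO_F$, and its point on $X^D$ is rational over the
Hilbert class field $H$ of $F$.

Proof of Theorem \ref{Local}: The real place is trivial, so let $v=\ell$ be a
prime. By the Chinese Remainder Theorem, choose $F$ so that the prime factors of
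$N$ ramify and the remaining prime factors of $D\ell$ are inert. Let $(A,\iota)$
and $H$ be as above. The ring $\OO_F$ has a unique ideal $\mathfrak n$ of norm $N$.
The subgroup $A[\mathfrak n]\cong(\OO_F/\mathfrak n)^2\cong(\Z/N\Z)^2$ is
$\OO$-stable. For $\sigma\in\Gal(\Qbar/H)$ there is an isomorphism
$(A,\iota)^\sigma\to(A,\iota)$, and by the uniqueness of $\mathfrak n$ it carries
$A[\mathfrak n]^\sigma$ to $A[\mathfrak n]$. Hence $X^D_0(N)(H)\neq\emptyset$.

Let $\lambda$ be the unique prime of $F$ above $\ell$, and let $h$ be its order in
the class group. By class field theory, the completions of $H$ above $\ell$ have
degree $2h$ over $\Q_\ell$. If $\ell\nmid N$, then $\lambda=(\ell)$ and $h=1$. If
$\ell\mid N$, then $\lambda^2=(\ell)$ and $h\mid 2$. \qed

\section{A lower bound on the genus}

\subsection{The genus estimate}

\begin{lemma}\label{Genus}
If $DN>546$, then the genus $g$ of $X^D_0(N)$ is at least $5$.
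\end{lemma}

Proof: The genus formula \cite[Theorem 39.4.20]{Voight} reads
\[ 12(g-1)=\prod_{p\mid D}(p-1)\prod_{p\mid N}(p+1)-3e_{-4}-4e_{-3}, \]
where
\[ e_\Delta=\prod_{p\mid D}\Bigl(1-\Bigl(\frac{\Delta}{p}\Bigr)\Bigr)
\prod_{p\mid N}\Bigl(1+\Bigl(\frac{\Delta}{p}\Bigr)\Bigr). \]
Let $M=DN$ have $w$ prime factors. The main term is at least $\varphi(M)$. Both
$e_{-4}$ and $e_{-3}$ are at most $2^w$, and at most $2^{w-1}$ if $6\mid M$.

If $w\leq 3$, or if $w=4$ and $6\mid M$, then
$\varphi(M)\geq\frac12\cdot\frac23\cdot\frac45\cdot\frac67\,M>124$, so
$12(g-1)>124-56=68$. In all other cases $w\geq4$ and
$\varphi(M)/2^w=\prod_{p\mid M}\frac{p-1}{2}\geq 15$, the minimum being attained at
$2\cdot5\cdot7\cdot11$ and $2\cdot3\cdot5\cdot7\cdot11$. Then
$12(g-1)\geq(15-7)2^w\geq128$. \qed

\subsection{Proofs of the main theorems}

Let $DN>546$. We apply Theorem \ref{Criterion} three times, hypothesis a) being
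Shimura's theorem. By Lemma \ref{Genus} and Theorem \ref{Local}, hypotheses b) and
c) hold for $X^D$ with $n=2$ when $N=1$, and for $X^D_0(N)$ with $n=4$ in general.
For $X^D_1(N)$ take $n=4\delta$. Pulling back divisors from $X^D_0(N)$ gives c),
and the Riemann--Hurwitz formula gives b):
\[ g(X^D_1(N))-1\ \geq\ \delta\,\bigl(g(X^D_0(N))-1\bigr)\ \geq\ 4\delta. \]
This proves Theorems \ref{MT1}, \ref{MT2} and \ref{MT3}a).

For Theorem \ref{MT3}b), suppose that $X^D_1(N)$ violates the Hasse principle over
a field of degree $d$. Then it has a point over a field $k$ with $[k:\Q_2]\leq d$.
Represent the point by a triple $(A,\iota,P)$ over $\overline k$, and add a basis
of $A[3]$. There are $c=\#\mathrm{GL}_4(\F_3)$ bases, so the resulting quadruple
has a field of moduli $k'$ with $[k':k]\leq c$. The automorphism group of
$(A,\iota)$ is finite, hence acts faithfully on $A[3]$. Thus the quadruple has no
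nontrivial automorphisms, and it descends to $k'$.

Since its $3$-torsion is rational, $A_{/k'}$ is semistable
\cite[IX, 4.7]{SGA7}. The character group of the toric part of the reduction,
tensored with $\Q$, is a module over the $4$-dimensional division algebra $B$ and
has dimension at most $2$. It is therefore zero, and $A$ has good reduction. As $N$
is squarefree, $2P$ has odd order at least $N/2$, and reduction preserves this
order. The residue field has at most $2^{cd}$ elements, so the Weil bound gives
\[ N\leq 2\,(1+2^{cd/2})^4. \]
This does not involve $D$, and Theorem \ref{MT3}b) follows. \qed

\section{Final remarks}

The proofs are now complete. Like Clark's, they are ineffective, since Faltings'
theorem gives no way to compute $Z$. For curves of odd genus the same ramified
prime argument works with only the weak Mordell--Weil theorem, in the spirit of
the Mordell--Weil sieve \cite{BS}.

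\begin{prop}\label{Odd}
Lemma \ref{Key} and Theorem \ref{Criterion} remain true if b) is replaced by the
hypothesis that $C$ has a nonconstant $\Q$-morphism to a curve of odd genus with no
real points.
\end{prop}

Proof: Only the lemma needs proof. On a real curve of odd genus with no real points,
every conjugation-invariant divisor class has even degree \cite[\S 2]{GH}. Pushing
classes forward, we get $\Pic^1_C(\R)=\emptyset$. By the weak Mordell--Weil theorem,
$\Pic^n_C(\Q)$ is a finite, possibly empty, union of cosets $c_i+nJ(\Q)$. Let $Z$ be
the preimage of $\{c_i\}$ under multiplication by $n$ from $\Pic^1_C$ to $\Pic^n_C$.
It has no real points, and it extends to a finite \'etale scheme at each prime
$p\nmid n$ of good reduction for $C$. By Chebotarev's theorem, $Z(\F_p)=\emptyset$
for infinitely many such $p$.

Let $L$ have degree $n$ and be totally ramified at one of these primes, and suppose
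$x\in C(L)$. The class of the sum of the $n$ conjugates of $x$ is $c_i+na$ for some
$i$ and some $a\in J(\Q)$. It reduces to $n[\bar x]$ with $\bar x\in C(\F_p)$. Then
$[\bar x]-\bar a\in Z(\F_p)$, a contradiction. \qed

If $N>1$, then $DN$ has at least three prime factors, so the Atkin--Lehner
involutions give a faithful action of $(\Z/2\Z)^3$ on $X^D_0(N)$. Point stabilizers
are cyclic, so Riemann--Hurwitz gives $4\mid 2g-2$, and $g$ is odd. Hence the
conclusions of Theorems \ref{MT2} and \ref{MT3}a) hold for \emph{every} $D$ and every
$N>1$, without Faltings' theorem or Lemma \ref{Genus}.

For $N=1$ and $n=2$, Theorem \ref{Criterion} covers genus at least $3$, and
Proposition \ref{Odd} covers genus $1$. Genus $2$ occurs only for $D=26,38,58$
\cite{GR1}. In these cases $J$ is isogenous over $\Q$ to the new part of $J_0(D)$
\cite{Ribet}, which has an elliptic quotient of rank zero (26A, 38A and 58B in
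\cite{Cremona}). So $J(\Q)$ lies in finitely many translates of an elliptic curve,
and this is all that Step 1 of Lemma \ref{Key} requires. Therefore Clark's conjecture
holds for every curve $X^D_0(N)_{/\Q}$ and $X^D_1(N)_{/\Q}$ of squarefree level and
positive genus.

\end{document}
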